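# There is no functorial coquecigrue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday's coquecigrue problem asks for objects that are to Leibniz algebras what Lie groups are to Lie algebras. Bordemann and Wagemann asked whether Leibniz algebras can be integrated functorially to Lie racks so that Lie algebras give their simply connected groups. We prove that they cannot. The obstruction is independent of the algebraic structure: Lie's functor has no faithful set-valued extension to Leibniz algebras. We also prove a rigidity theorem. On Lie algebras, every functorial integration of Leibniz algebras contains the linear rack $x\triangleright y=e^{\operatorname{ad}x}y$ as a canonical open subrack. It follows that a connected Lie group occurs in some functorial integration if and only if its exponential map is a diffeomorphism.

## 1. Introduction

A *Leibniz algebra* is a vector space with a bilinear bracket satisfying $[x,[y,z]]=[[x,y],z]+[y,[x,z]]$. Algebras and modules are finite-dimensional, and real unless stated otherwise. Manifolds are smooth, Hausdorff and second countable. We write $\mathsf G$ for Lie's functor, which sends a Lie algebra to its simply connected Lie group.

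Loday [Lo] asked for the group-like objects corresponding to Leibniz algebras and called them *coquecigrues*. The minimal requirement, stressed by Kinyon [Ki], is that the correspondence reduce to the usual one on Lie algebras. The same problem underlies Weinstein's question about omni-Lie groups [We] and Sheng and Tang's question about global objects for Leibniz bialgebras [ST].

A *Lie rack* is a pointed manifold $(M,\mathbf 1)$ with a smooth operation $\triangleright$ such that each $L_m=m\triangleright(\cdot)$ is a diffeomorphism and
$$m\triangleright(m'\triangleright m'')=(m\triangleright m')\triangleright(m\triangleright m''),\qquad \mathbf 1\triangleright m=m,\qquad m\triangleright\mathbf 1=\mathbf 1 .$$
Morphisms are smooth pointed maps preserving $\triangleright$. A Lie group $G$ gives the rack $\operatorname{Conj}G$, with $g\triangleright h=ghg^{-1}$.

### Previous results

- Kinyon [Ki] showed that $T_{\mathbf 1}M$ is a Leibniz algebra. He also showed that every Leibniz algebra $\mathfrak h$ is the tangent algebra of the rack $\mathsf K(\mathfrak h)=\mathfrak h$ with $x\triangleright y=e^{\operatorname{ad}x}y$, where $\operatorname{ad}x=[x,\cdot]$. This construction is functorial, but does not in general recover Lie groups.
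- Covez [Co] solved the problem locally, and Mostovoy [Mo] solved it formally.
- Bordemann and Wagemann [BW] integrated every Leibniz algebra to a global Lie rack, obtaining $\operatorname{Conj}\mathsf G(\mathfrak g)$ for a Lie algebra $\mathfrak g$. Their construction is not functorial, and they asked whether a functorial one exists.

The functorial problem is still described as open by Lavau and Palmkvist in 2026 [LP].

### New results

For a Lie algebra $\mathfrak g$ and a $\mathfrak g$-module $V$, the *hemisemidirect product* $\mathfrak g\ltimes_hV$ of [KW] is the Leibniz algebra $\mathfrak g\oplus V$ with $[x+v,y+w]=[x,y]+xw$.

**Theorem A (no coquecigrue).** *Over $\mathbb R$ or $\mathbb C$, no faithful functor from Leibniz algebras to sets restricts on Lie algebras to a functor isomorphic to $\mathsf G$. In particular, $\mathsf G$ has no extension to a functor $F$ from Leibniz algebras to pointed manifolds with $T_{\mathbf 1}F(\mathfrak h)\cong\mathfrak h$ naturally.*

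This excludes racks, digroups, loops and every other structure carried by a set of points. The proof is short and takes place in one algebra of dimension ten.

Theorem A assumes agreement with $\mathsf G$ on morphisms as well as objects. The next two theorems assume no agreement at all. Define a **functorial integration** to be a functor $F$ from Leibniz algebras to Lie racks, together with a natural isomorphism of Leibniz algebras $T_{\mathbf 1}F(\mathfrak h)\cong\mathfrak h$. We do not assume that $F(\varphi)$ depends continuously on $\varphi$.

**Theorem B (rigidity).** *Let $F$ be a functorial integration. There is a unique natural family of smooth pointed maps $\operatorname{Exp}:\mathfrak g\to F(\mathfrak g)$, indexed by Lie algebras $\mathfrak g$, with derivative the identity at $0$. Each is an isomorphism of Lie racks from $\mathsf K(\mathfrak g)$ onto an open subrack of $F(\mathfrak g)$.*

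**Theorem C (the groups that occur).** *Let $G$ be a connected Lie group. Then $\operatorname{Conj}G$ is isomorphic to a value of some functorial integration if and only if $\exp:\operatorname{Lie}G\to G$ is a diffeomorphism.*

So the question of Bordemann and Wagemann has a negative answer even if one asks only for an abstract isomorphism $F(\mathfrak g)\cong\operatorname{Conj}\mathsf G(\mathfrak g)$ for a single non-exponential $\mathfrak g$. Examples are $\mathfrak{su}_2$, $\mathfrak{sl}_2(\mathbb R)$ and the Lie algebra of plane motions.

Lie's functor takes injections to immersions and surjections to submersions. If this property is kept, restricting to solvable algebras does not help.

**Theorem D.** *There is no functor $F$ from solvable Leibniz algebras to manifolds, with $\dim F(\mathfrak h)=\dim\mathfrak h$, that extends $\mathsf G$ and takes injections to immersions and surjections to submersions.*

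These theorems do not exclude local, formal, graded or higher-categorical integrations. Theorem B does not assert that $\operatorname{Exp}$ is onto.

## 2. Proof of Theorem A

Let $\Bbbk=\mathbb R$ or $\mathbb C$, let $e_1,\dots,e_4$ be the standard basis of $\Bbbk^4$, and put $\mathfrak o=\mathfrak{so}_4(\Bbbk)\ltimes_h\Bbbk^4$.

**Proposition 2.1.** *Let $X$ be a set. Suppose maps $j_{\mathfrak k}:\mathsf G(\mathfrak k)\to X$ are given for all Lie subalgebras $\mathfrak k\subset\mathfrak o$, compatibly with inclusions. Then $j_{\Bbbk e_3}$ is constant.*

*Proof.* For $y\in\mathfrak o$ with $[y,y]=0$, put $\varepsilon(y)=j_{\Bbbk y}(\exp y)$. By compatibility, $\varepsilon(y)=j_{\mathfrak k}(\exp y)$ for every Lie subalgebra $\mathfrak k$ containing $y$.

Let $\mathfrak s$ and $\mathfrak s'$ be the copies of $\mathfrak{so}_3$ acting on $\langle e_1,e_2,e_3\rangle$ and $\langle e_1,e_2,e_4\rangle$. Both contain the element $J$ with $Je_1=e_2$, $Je_2=-e_1$ and $Je_3=Je_4=0$. Their simply connected groups are copies of $SU(2)$ or $SL_2(\mathbb C)$, in which $\exp(4\pi J)=1$.

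Define $v:\mathfrak s\to\langle e_1,e_2,e_3\rangle$ by $yw=v(y)\times w$. Then $v(J)=e_3$ and $v([y,y'])=y\,v(y')$. Hence, for each $\mu\in\Bbbk$, the map $y\mapsto y+\frac{\mu}{4\pi}v(y)$ embeds $\mathfrak s$ as a Lie subalgebra of $\mathfrak o$. Computing in this subalgebra gives
$$\varepsilon(4\pi J+\mu e_3)=\varepsilon(0).$$
On the other hand, $\mathfrak s'\oplus\Bbbk e_3$ is a Lie subalgebra in which $e_3$ is central. Computing there gives
$$\varepsilon(4\pi J+\mu e_3)=\varepsilon(\mu e_3).$$
Thus $\varepsilon(\mu e_3)=\varepsilon(0)$ for all $\mu$. ∎

Now let $F$ be a set-valued extension of $\mathsf G$, and take $X=F(\mathfrak o)$. By the proposition, $F$ sends the inclusion $\Bbbk e_3\to\mathfrak o$ and the zero homomorphism to the same constant map. So $F$ is not faithful. A functor with $T_{\mathbf 1}F\cong\mathrm{id}$ is faithful, and Theorem A follows. ∎

We record two consequences.

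*Omni-Lie groups.* For $n\ge4$, the omni-Lie algebra $\mathfrak{gl}_n\ltimes_h\mathbb R^n$ contains $\mathfrak o$. So no pointed manifold with this tangent space receives compatible smooth maps from the simply connected groups of all its Lie subalgebras, inducing the inclusions on tangent spaces.

*Leibniz bialgebras.* Every Leibniz algebra with the zero cobracket is a Leibniz bialgebra in the sense of [ST]. So there is no Drinfeld-type faithful functor from Leibniz bialgebras to manifolds with extra structure that restricts to $\mathsf G$ on Lie algebras with zero cobracket.

## 3. The exponential map of a functorial integration

In Sections 3–5, $F$ is a functorial integration. The component of $\mathbf 1$ is a natural open subrack, so we assume that $F(\mathfrak h)$ is connected. It then has dimension $\dim\mathfrak h$.

For a Lie rack $M$, put $A(m)=T_{\mathbf 1}L_m$. This is an automorphism of the tangent Leibniz algebra, whose bracket is defined by $T_{\mathbf 1}A=\operatorname{ad}$ [Ki]. For a morphism $f$ we have
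$$A(m\triangleright m')=A(m)A(m')A(m)^{-1},\qquad T_{\mathbf 1}f\circ A(m)=A(f(m))\circ T_{\mathbf 1}f .$$
For $u\in T_{\mathbf 1}M$, let $X_u(m)$ be the derivative of $m'\mapsto m'\triangleright m$ at $\mathbf 1$ in the direction $u$. The vector field $X_u$ is linear in $u$, vanishes at $\mathbf 1$, and is $f$-related to $X_{T_{\mathbf 1}f(u)}$.

We will often use uniqueness of path lifting in the following form.

> **(PL)** Let $f$ be a continuous map of manifolds. Let $c,c'$ be paths on $[0,1]$ with $c(0)=c'(0)$ and $fc=fc'$. If $f$ is injective near $c(t)$ for each $t<1$, then $c=c'$.

Indeed, the maximal interval $[0,t]$ of agreement is closed, and it could be extended if $t<1$.

**Lemma 3.1.** *For every Leibniz algebra $\mathfrak h$ and every $x\in\mathfrak h$ with $[x,x]=0$, one can define $\operatorname{Exp}x\in F(\mathfrak h)$, in exactly one way, so that:*

1. *$F(\varphi)\operatorname{Exp}x=\operatorname{Exp}\varphi(x)$ for every homomorphism $\varphi$;*
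2. *on each abelian subalgebra, $\operatorname{Exp}$ is smooth, sends $0$ to $\mathbf 1$, and has the inclusion as its derivative at $0$.*

*Proof.* Let $\mathfrak a$ be abelian. The diffeomorphism $\delta=F(\frac12\mathrm{id})$ of $F(\mathfrak a)$ has derivative $\frac12\mathrm{id}$ at $\mathbf 1$. By Sternberg's theorem [St], a smooth local contraction without resonances is smoothly linearizable. So there is a chart $\kappa$ at $\mathbf 1$, with values in $\mathfrak a$ and derivative the identity, such that $\kappa\delta=\frac12\kappa$. Put
$$E_{\mathfrak a}(x)=\delta^{-k}\kappa^{-1}(2^{-k}x),\qquad k\gg0.$$
This is a smooth map on $\mathfrak a$ satisfying $E_{\mathfrak a}(x/2)=\delta E_{\mathfrak a}(x)$.

Any smooth pointed map $E$ from a vector space to $F(\mathfrak a)$ with $E(x/2)=\delta E(x)$ is determined by $T_0E$. Indeed, for small $x$ we have $\kappa E(x)=2^k\kappa E(2^{-k}x)\to T_0E(x)$, and the functional equation determines the rest. It follows that $F(\varphi)E_{\mathfrak a}=E_{\mathfrak a'}\varphi$ for every linear map $\varphi:\mathfrak a\to\mathfrak a'$.

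Now put $\operatorname{Exp}x=F(\iota_x)E_{\mathbb R}(1)$, where $\iota_x:\mathbb R\to\mathfrak h$ sends $1$ to $x$. Both properties follow. They also force $\operatorname{Exp}=E_{\mathbb R}$ on $\mathbb R$, and hence force this formula. ∎

The last argument also proves the uniqueness in Theorem B. At this stage $\operatorname{Exp}$ is not known to be continuous on a nonabelian Lie algebra.

The next lemma is the only step of the proof that needs a non-Lie algebra. It uses the graph embedding $y\mapsto(\operatorname{ad}y,y)$ of [We, KW].

**Lemma 3.2.** *If $\mathfrak g$ is a Lie algebra, $x\in\mathfrak g$ and $\operatorname{Exp}x=\mathbf 1$, then $x=0$.*

*Proof.* The curves $\mu\mapsto\operatorname{Exp}(x,\mu)$ and $\mu\mapsto\operatorname{Exp}(0,\mu)$ in $F(\mathfrak g\times\mathbb R)$ are smooth, and both equal $\mathbf 1$ at $\mu=0$. They have the same image under the map $F(\mathfrak g\times\mathbb R)\to F(\mathfrak g)\times F(\mathbb R)$, which is a local diffeomorphism at $\mathbf 1$. So they agree for $|\mu|<\epsilon$, for some $\epsilon>0$.

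Let $W=\mathfrak g\oplus\mathbb Rw$, and extend each $\operatorname{ad}y$ to $W$ by $w\mapsto0$. For each $\lambda\in\mathbb R$ there is a homomorphism
$$\mathfrak g\times\mathbb R\to\mathfrak{gl}(W)\ltimes_hW,\qquad(y,\mu)\mapsto(\operatorname{ad}y,\ \lambda y+\mu w).$$
Therefore
$$\operatorname{Exp}(\operatorname{ad}x,\lambda x+\mu w)=\operatorname{Exp}(0,\mu w)\qquad(\lambda\in\mathbb R,\ |\mu|<\epsilon).\tag{1}$$
Let $S\in GL(W)$ fix $\mathfrak g$ pointwise and send $w$ to $w+x$. It commutes with $\operatorname{ad}x$. Apply the automorphism $(B,v)\mapsto(SBS^{-1},Sv)$ to (1) with $\lambda=0$. This gives
$$\operatorname{Exp}(\operatorname{ad}x,\mu x+\mu w)=\operatorname{Exp}(0,\mu(w+x)).$$
Comparing with (1) for $\lambda=\mu$, we get $\operatorname{Exp}(0,\mu(w+x))=\operatorname{Exp}(0,\mu w)$. Differentiating at $\mu=0$ gives $x=0$. ∎

Let $\rho$ be a representation of a Lie algebra $\mathfrak g$ on $V$, and let $i:\mathfrak g\to\mathfrak g\ltimes V$ be the inclusion into the ordinary semidirect product. For $m\in F(\mathfrak g)$, the automorphism $A(F(i)m)$ preserves $V$, the kernel of the projection to $\mathfrak g$. Denote its restriction to $V$ by $a_\rho(m)$. Then
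$$a_\rho:F(\mathfrak g)\to\operatorname{Conj}GL(V)$$
is a morphism of Lie racks with derivative $\rho$. It is natural in the following sense. If $\varphi:\mathfrak g'\to\mathfrak g$ is a homomorphism and $T:V'\to V$ satisfies $T\rho'(y)=\rho(\varphi y)T$ for all $y$, then
$$T\,a_{\rho'}(m)=a_\rho(F(\varphi)m)\,T.\tag{2}$$

**Lemma 3.3.** $a_\rho(\operatorname{Exp}x)=e^{\rho(x)}$.

*Proof.* An endomorphism $B$ of $V$ defines a representation $\rho_B$ of $\mathbb R$. Put $f(B)=a_{\rho_B}(\operatorname{Exp}1)$. By (2), $a_\rho(\operatorname{Exp}x)=f(\rho(x))$, and $TB'=BT$ implies $Tf(B')=f(B)T$. Also
$$f(tB)=a_{\rho_B}(\operatorname{Exp}t)=1+tB+O(t^2).$$

Let $R=\mathbb R[B]\subset\operatorname{End}V$, and let $B_R$ be multiplication by $B$ on $R$. The intertwiners $R\to V$, $p\mapsto pv$, show that $f(tB)$ equals the element $f(tB_R)1$ of $R$.

Form the Lie algebra $\mathfrak n=R_1\oplus R_2\oplus R_3$ from three copies of $R$, with $[p_1,q_2]=-[q_2,p_1]=(pq)_3$ and all other brackets zero. Let $\mathbb R$ act on it by the derivation $(B_R,B_R,2B_R)$. Each $\mathbb R\ltimes R_j$ is a subalgebra of $\mathbb R\ltimes\mathfrak n$. By naturality, the automorphism $A(\operatorname{Exp}(1,0))$ of $\mathbb R\ltimes\mathfrak n$ acts on the three copies by $f(B_R)$, $f(B_R)$ and $f(2B_R)$. Applying it to $[1_1,1_2]=1_3$ gives $f(2B)=f(B)^2$.

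This holds for every $B$. Hence $f(B)=f(2^{-k}B)^{2^k}$, which tends to $e^B$. ∎

## 4. Theorem B for matrix algebras

Regard $\mathfrak m=\mathfrak{gl}_n(\mathbb C)$ as a real Lie algebra. Let $\mathfrak t$ be its diagonal subalgebra and $E_{jk}$ the matrix units. Put $M=F(\mathfrak m)$, and let $a=a_\rho$ for the standard representation. By (2), $a$ takes values in $GL_n(\mathbb C)$.

For $\gamma\in GL_n(\mathbb C)$, write $\gamma\cdot m=F(\operatorname{Ad}\gamma)m$. This is an action by diffeomorphisms, not assumed continuous in $\gamma$. We have
$$a(\operatorname{Exp}x)=e^x,\qquad a(\gamma\cdot m)=\gamma a(m)\gamma^{-1},\qquad\gamma\cdot\operatorname{Exp}x=\operatorname{Exp}(\gamma x\gamma^{-1}).$$

Call $x$ *nonresonant* if no two of its eigenvalues differ by a nonzero element of $2\pi i\mathbb Z$. The closure of each conjugacy class meets $\mathfrak t$. So a conjugation-invariant open subset of $\mathfrak m$ containing $\mathfrak t$ is all of $\mathfrak m$.

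### Step 1. The rack operation on semisimple elements

If $x$ is semisimple and nonresonant, then $a$ is a local diffeomorphism at $\operatorname{Exp}x$. To see this, assume $x$ is diagonal. For $y$ commuting with $x$, the smooth curve $\operatorname{Exp}(x+ty)$ shows that $e^xy$ is in the image of $Ta$. The vector field $X_u$ shows that $ue^x-e^xu$ is in the image for every $u$. These vectors span $\mathfrak m$, and $\dim M=\dim\mathfrak m$.

Now let $x$ be any semisimple element. The set of $z\in\mathbb C$ with $zx$ resonant is closed and discrete, and does not contain $0$. Choose a path $z(t)$ from $0$ to $1$ that avoids this set for $t<1$, and let $C=\{\operatorname{Exp}(z(t)x):0\le t\le1\}$.

Suppose that $\Phi:C\to M$ is continuous, fixes $\mathbf 1$, and satisfies $a(\Phi(m))=\gamma a(m)\gamma^{-1}$. Apply (PL) to $a$ and the paths $\operatorname{Exp}(z(t)\gamma x\gamma^{-1})$ and $\Phi(\operatorname{Exp}(z(t)x))$. We get
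$$\Phi(\operatorname{Exp}x)=\operatorname{Exp}(\gamma x\gamma^{-1}).$$
Taking $\Phi=L_{\operatorname{Exp}u}$ gives
$$\operatorname{Exp}u\triangleright\operatorname{Exp}x=\operatorname{Exp}(e^uxe^{-u})\qquad(u\in\mathfrak m,\ x\text{ semisimple}).\tag{3}$$
We may also take $\Phi$ to be the flow $\Phi^u_s$ of $X_u$, which is defined on the compact set $C$ for small $s$. Since $X_u$ is $a$-related to the vector field $g\mapsto ug-gu$, we obtain
$$\Phi^u_s(\operatorname{Exp}x)=\operatorname{Exp}(e^{su}xe^{-su})\qquad(x\text{ semisimple})\tag{4}$$
for small $s$. Applying this at every conjugate of $x$ shows that the right side is an integral curve on all of $\mathbb R$. So (4) holds for all $s$.

### Step 2. Restriction to centralizers

Let $x$ be semisimple, with centralizer $\mathfrak l$. Choose $\zeta\in GL_n(\mathbb C)$ of finite order with the same eigenspaces as $x$. Let $S$ be the component containing $\mathbf 1$ of the fixed set of $\zeta$ in $M$. Since $\zeta$ has finite order, $S$ is a submanifold, and $T_{\mathbf 1}S=\mathfrak l$. The rays $\operatorname{Exp}(ty)$ show that $\operatorname{Exp}\mathfrak l\subset S$. Equivariance gives $a(S)\subset\mathfrak l$.

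If $x'$ is central in $\mathfrak l$, the curves $\operatorname{Exp}(x'+ty)$ with $y\in\mathfrak l$ show that $a|_S:S\to\mathfrak l$ is a local diffeomorphism at $\operatorname{Exp}x'$. This has two consequences.

*(a) $\operatorname{Exp}|_{\mathfrak l}$ is smooth near $x$.* Let $\sigma$ be the local inverse of $a|_S$ with $\sigma(e^x)=\operatorname{Exp}x$. For small $y\in\mathfrak l$, apply (PL) in $S$ to the paths $\sigma(e^{x+ty})$ and $\operatorname{Exp}(x+ty)$. It gives $\operatorname{Exp}(x+y)=\sigma(e^{x+y})$.

*(b) $\operatorname{Exp}$ is injective on $\mathfrak t$.* Take $\mathfrak l=\mathfrak t$, and suppose $\operatorname{Exp}y=\operatorname{Exp}y'$ with $y,y'\in\mathfrak t$. Apply (PL) in $S$ to the paths $\operatorname{Exp}(y-ty')$ and $\operatorname{Exp}(y'-ty')$. It gives $\operatorname{Exp}(y-y')=\mathbf 1$, so $y=y'$ by Lemma 3.2.

### Step 3. Exp is a smooth rack morphism

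Keep $x$ and $\mathfrak l$ as above. By (a), the map $(u,y)\mapsto\Phi^u_1(\operatorname{Exp}y)$ is defined and smooth near $(0,x)\in\mathfrak m\times\mathfrak l$. By (4), it equals $e^u\cdot\operatorname{Exp}y$ when $y$ is semisimple. For fixed $u$, both expressions are continuous in $y$, so they agree for all $y\in\mathfrak l$ near $x$.

Thus $\operatorname{Exp}(e^uye^{-u})$ is smooth in $(u,y)$ near $(0,x)$. The map $(u,y)\mapsto e^uye^{-u}$ is a submersion there, because $\mathfrak m=[\mathfrak m,x]\oplus\mathfrak l$. So $\operatorname{Exp}$ is smooth near $x$.

The set of points near which $\operatorname{Exp}$ is smooth is open and conjugation-invariant, so it is all of $\mathfrak m$. By density, (3) holds for all $x$. Therefore $\operatorname{Exp}:\mathsf K(\mathfrak m)\to M$ is a morphism of Lie racks. In particular,
$$T_x\operatorname{Exp}([u,x])=X_u(\operatorname{Exp}x).\tag{5}$$

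### Step 4. Exp is a local diffeomorphism

It suffices to prove that $T_x\operatorname{Exp}$ is injective for $x\in\mathfrak t$. Fix a positive diagonal matrix $\gamma$ whose ratios $\gamma_j/\gamma_k$, for $j\ne k$, are pairwise distinct. The eigenspaces of $\operatorname{Ad}\gamma$ are $\mathfrak t$ and the spaces $\mathbb CE_{jk}$.

The kernel of $T_x\operatorname{Exp}$ is invariant under conjugation by invertible diagonal matrices. It meets $\mathfrak t$ trivially, since $a\circ\operatorname{Exp}=\exp$. So if it is nonzero, it contains some $\mathbb CE_{jk}$ with $j\ne k$. Suppose that it does.

For $y\in\mathfrak t$, the element $\gamma$ fixes $\operatorname{Exp}y$ and acts on $T_{\operatorname{Exp}y}M$ by an operator depending smoothly on $y$. For nonresonant $y$, the map $T_y\operatorname{Exp}$ is invertible and identifies this operator with $\operatorname{Ad}\gamma$. By continuity, for all $y$ the operator has the characteristic polynomial of $\operatorname{Ad}\gamma$ and is annihilated by its minimal polynomial. Hence its eigenspaces $N_y$ for the eigenvalue $\gamma_j/\gamma_k$ form a smooth real vector bundle of rank two over $\mathfrak t$.

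Define real-linear maps $P(y):\mathbb C\to N_y$ and $Q(y):N_y\to\mathbb C$ by
$$P(y)w=T_y\operatorname{Exp}(wE_{jk}),\qquad Q(y)v=(Ta(v))_{jk}.$$
Their composite $Q(y)P(y)$ is multiplication by
$$d(y)=\frac{e^{y_j}-e^{y_k}}{y_j-y_k},$$
read as $e^{y_j}$ when $y_j=y_k$. Since $P(x)=0$, the point $x$ lies on a wall
$$H=\{y\in\mathfrak t:y_j-y_k=2\pi iq\},\qquad q\in\mathbb Z\setminus\{0\}.$$

We claim that $P$ vanishes on all of $H$. Its zero set in $H$ is closed and nonempty. Let $y^0$ belong to it, and differentiate $QP=d$ at $y^0$ in the direction $E_{jj}$, in a local trivialization of $N$. We find that $Q(y^0)P'(y^0)$ is multiplication by the nonzero number $e^{y^0_j}/(2\pi iq)$. So $Q$ is invertible at $y^0$, and hence nearby. Since $QP=0$ on $H$, the map $P$ vanishes on a neighbourhood of $y^0$ in $H$. As $H$ is connected, the claim follows.

Now take $y=\pi iq(E_{jj}-E_{kk})\in H$. The automorphism $u\mapsto-\bar u^{\mathsf T}$ of $\mathfrak m$ fixes $y$ and exchanges $\mathbb CE_{jk}$ with $\mathbb CE_{kj}$. So $T_y\operatorname{Exp}$ kills both spaces. For $u=\frac\pi2(E_{jk}-E_{kj})$, equation (5) then gives $X_u(\operatorname{Exp}y)=0$. By (4),
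$$\operatorname{Exp}y=\operatorname{Exp}(e^uye^{-u})=\operatorname{Exp}(-y).$$
This contradicts Step 2(b).

### Step 5. Exp is injective

Suppose two distinct points have the same image. By Step 4, they have disjoint neighbourhoods with the same image. So we can find $x\ne y$ with $\operatorname{Exp}x=\operatorname{Exp}y$ such that $e^x$ has $n$ distinct eigenvalues. Both $x$ and $y$ commute with $e^x=e^y$, so they are simultaneously diagonalizable. After conjugation, this contradicts Step 2(b).

This proves Theorem B for $\mathfrak{gl}_n(\mathbb C)$.

## 5. Theorem B in general

Let $\mathfrak g$ be a Lie algebra and $\rho:\mathfrak g\to\mathfrak m=\mathfrak{gl}_n(\mathbb C)$ a homomorphism. By Section 4,
$$\operatorname{Log}_\rho=\operatorname{Exp}^{-1}\circ F(\rho)$$
is a smooth $\mathfrak m$-valued map on an open subset of $F(\mathfrak g)$ containing $\operatorname{Exp}\mathfrak g$. It satisfies $\operatorname{Log}_\rho\circ\operatorname{Exp}=\rho$. Faithful $\rho$ exist by Ado's theorem. The remaining difficulty is that $F(\rho)$ is not known to be an immersion.

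**Lemma 5.1.** *Let $\rho$ be faithful. If $\operatorname{Log}_\rho$ is an immersion at $\operatorname{Exp}(tx)$ for all $t\in[0,1]$, then $\operatorname{Exp}$ is smooth near $x$. In particular, $\operatorname{Exp}$ is smooth near $0$.*

*Proof.* The map $\operatorname{Log}_\rho$ is injective on the compact set $\operatorname{Exp}([0,1]x)$ and is an immersion at each of its points. So this set has a relatively compact open neighbourhood $N$ such that $\operatorname{Log}_\rho$ is an injective immersion near $\overline N$. In particular, $\operatorname{Log}_\rho|_N$ is an embedding.

The compact set $\operatorname{Log}_\rho(\partial N)$ is disjoint from $\rho([0,1]x)$. So it is disjoint from $\rho([0,1]y)$ for $y$ near $x$. The path $\operatorname{Exp}(ty)$, $0\le t\le1$, therefore stays in $N$. Hence $\operatorname{Exp}y=(\operatorname{Log}_\rho|_N)^{-1}(\rho(y))$, which is smooth in $y$.

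For $x=0$ the hypothesis holds because $T_{\mathbf 1}\operatorname{Log}_\rho=\rho$. ∎

Let $D(\mathfrak g,x)$ be the subspace of those $y\in\mathfrak g$ such that, for every $n$ and every $\rho$, the vector $\rho(y)$ lies in the image of $T_{\operatorname{Exp}x}\operatorname{Log}_\rho$. It has three properties.

- **(D1)** For a homomorphism $\varphi:\mathfrak g'\to\mathfrak g$, we have $\varphi(D(\mathfrak g',x'))\subset D(\mathfrak g,\varphi x')$. This holds because $\operatorname{Log}_{\rho\varphi}=\operatorname{Log}_\rho\circ F(\varphi)$.
- **(D2)** $[\mathfrak g,x]\subset D(\mathfrak g,x)$. Indeed, by (5), $T\operatorname{Log}_\rho$ sends $X_u(\operatorname{Exp}x)$ to $\rho([u,x])$.
- **(D3)** If a derivation $\delta$ of $\mathfrak g$ satisfies $\delta x=2x$, then $D(\mathfrak g,x)=\mathfrak g$. Indeed, the automorphisms $e^{-t\delta}$ move $x$ arbitrarily close to $0$. By Lemma 5.1 and naturality, $\operatorname{Exp}$ is smooth near $x$, and we can differentiate $\operatorname{Log}_\rho\circ\operatorname{Exp}=\rho$.

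**Lemma 5.2.** *Let $\mathfrak q\subset\mathfrak g$ be a subalgebra normalizing a nilpotent subalgebra $\mathfrak n$. Let $x=\xi+\eta$ with $\xi\in\mathfrak q$ and $\eta\in\mathfrak n$. Suppose that $h\in\mathfrak q$ satisfies $[h,\xi]=2\xi$ and that $\operatorname{ad}h$ is diagonalizable over $\mathbb R$ on $\mathfrak n$. Then $\mathfrak q\subset D(\mathfrak g,x)$.*

*Proof.* Write $\eta=\sum_j\eta_j$ with $[h,\eta_j]=j\eta_j$. Let $Y=\bigoplus_j\mathfrak n^{(j)}$ be a sum of copies of the $\mathfrak q$-module $\mathfrak n$, one for each eigenvalue $j$. Let $\mathfrak f$ be the free nilpotent Lie algebra on $Y$ of the same class as $\mathfrak n$. The sum map $Y\to\mathfrak n$ and the inclusion of $\mathfrak q$ extend to a homomorphism $\mathfrak q\ltimes\mathfrak f\to\mathfrak g$. It sends $x'=\xi+\sum_j\eta_j^{(j)}$ to $x$.

Let $\delta'$ be the derivation of $\mathfrak q\ltimes\mathfrak f$ that is zero on $\mathfrak q$ and is the scalar $2-j$ on $\mathfrak n^{(j)}$. Then $(\operatorname{ad}h+\delta')x'=2x'$. Apply (D3) and (D1). ∎

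**Lemma 5.3.** *$D(\mathfrak g,x)=\mathfrak g$ for all $\mathfrak g$ and $x$.*

*Proof.* Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be the Fitting decomposition for $\operatorname{ad}x$. Here $\mathfrak g_0$ is a subalgebra containing $x$, and $\mathfrak g_1\subset[\mathfrak g,x]$. By (D1) and (D2), we may replace $\mathfrak g$ by $\mathfrak g_0$ and assume that $\operatorname{ad}x$ is nilpotent.

Take a Levi decomposition $\mathfrak g=\mathfrak s\ltimes\mathfrak r$. The subalgebra $\mathfrak k=\mathbb Rx+\mathfrak r$ is solvable, so its nilradical $\operatorname{nil}\mathfrak k$ is the set of its ad-nilpotent elements. In particular, $x\in\operatorname{nil}\mathfrak k$. Lemma 5.2 with $\mathfrak q=\mathfrak k$, $\mathfrak n=\operatorname{nil}\mathfrak k$ and $\xi=h=0$ gives $\mathfrak r\subset D(\mathfrak g,x)$.

Next write $x=\xi+\eta$ with $\xi\in\mathfrak s$ and $\eta\in\mathfrak r$. Then $\xi$ is nilpotent in $\mathfrak s$. If $\xi\ne0$, the Jacobson–Morozov theorem places it in an $\mathfrak{sl}_2$-triple of $\mathfrak s$ with $[h,\xi]=2\xi$. If $\xi=0$, put $h=0$. In either case, on $\mathfrak g$ the operator $\operatorname{ad}\xi$ is nilpotent and $\operatorname{ad}h$ is diagonalizable over $\mathbb R$.

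Since $\xi\in\mathfrak k$, we get
$$\eta=x-\xi\in\operatorname{nil}\mathfrak k\cap\mathfrak r\subset\operatorname{nil}\mathfrak r.$$
The algebra $\operatorname{nil}\mathfrak r$ is an ideal of $\mathfrak g$. Lemma 5.2 with $\mathfrak q=\mathfrak s$ and $\mathfrak n=\operatorname{nil}\mathfrak r$ gives $\mathfrak s\subset D(\mathfrak g,x)$. ∎

*Proof of Theorem B.* Choose a faithful $\rho$. By Lemma 5.3, $\operatorname{Log}_\rho$ has rank $\dim\mathfrak g$ at each point of $\operatorname{Exp}\mathfrak g$, so it is an immersion there. By Lemma 5.1, $\operatorname{Exp}$ is smooth. Since $\operatorname{Log}_\rho\circ\operatorname{Exp}=\rho$, the map $\operatorname{Exp}$ is an injective immersion between manifolds of equal dimension. It is therefore an open embedding.

The paths $\operatorname{Exp}(te^{\operatorname{ad}x}y)$ and $\operatorname{Exp}x\triangleright\operatorname{Exp}(ty)$ start at $\mathbf 1$. By Section 4, they have the same image under $F(\rho)$, which is an immersion along the first path. They agree by (PL). Thus $\operatorname{Exp}$ is a rack morphism. Uniqueness was proved with Lemma 3.1. ∎

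## 6. Proof of Theorem C

If $\exp$ is a diffeomorphism, it is an isomorphism $\mathsf K(\operatorname{Lie}G)\to\operatorname{Conj}G$, and $\mathsf K$ is a functorial integration.

Conversely, suppose that $F(\mathfrak g)\cong\operatorname{Conj}G$. Identify these racks, and use the derivative of the isomorphism to identify $\mathfrak g$ with $\operatorname{Lie}G$. Theorem B gives an open embedding $\operatorname{Exp}:\mathfrak g\to G$ with
$$\operatorname{Exp}(e^{\operatorname{ad}u}x)=\operatorname{Exp}(u)\operatorname{Exp}(x)\operatorname{Exp}(u)^{-1}.$$
Differentiating at $x=0$ gives $\operatorname{Ad}(\operatorname{Exp}u)=e^{\operatorname{ad}u}$. So $\operatorname{Exp}u$ and $\exp u$ differ by a central element, and
$$\operatorname{Exp}(e^{\operatorname{ad}u}x)=\exp(u)\operatorname{Exp}(x)\exp(-u).\tag{6}$$

Suppose some $\operatorname{ad}x$ has a nonzero purely imaginary eigenvalue. After rescaling $x$, there is $u\in\mathfrak g$ with $e^{\operatorname{ad}x}u=u$ and $[x,u]\ne0$. Then $\operatorname{Exp}x$ commutes with every $\exp(tu)$. By (6), $\operatorname{Exp}$ is constant on the nonconstant curve $e^{t\operatorname{ad}u}x$, a contradiction.

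So no such eigenvalue exists. Every nonzero real semisimple Lie algebra has an element with such an eigenvalue, so $\mathfrak g$ is solvable. The Dixmier–Saito theorem [Di, Sa] states that, for solvable $\mathfrak g$, this eigenvalue condition is equivalent to $\exp:\mathfrak g\to\mathsf G(\mathfrak g)$ being a diffeomorphism. It remains to show that $G$ is simply connected.

Let $\mathfrak z$ be the centre of $\mathfrak g$. If $e^{\operatorname{ad}x}=1$, then $\operatorname{ad}x$ is semisimple with eigenvalues in $2\pi i\mathbb Z$, and hence is zero. So the centre of $\mathsf G(\mathfrak g)$ is $\exp\mathfrak z$. Consequently $G=\mathsf G(\mathfrak g)/\exp\Gamma$ for a discrete subgroup $\Gamma\subset\mathfrak z$, and $Z(G)\cong\mathfrak z/\Gamma$.

The map $\operatorname{Exp}$ restricts to an open embedding $\mathfrak z\to Z(G)$. To see that its image is closed, use Ado's theorem to choose a faithful representation $\rho$ in which the nilradical, and hence $\mathfrak z$, acts nilpotently [Bo, Ch. I, §7]. Suppose $\operatorname{Exp}z_k$ converges, with $z_k\in\mathfrak z$. By Lemma 3.3, the unipotent matrices $e^{\rho(z_k)}$ converge. The logarithm is polynomial on unipotent matrices, so $z_k$ converges.

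Since $Z(G)$ is connected, $\mathfrak z/\Gamma$ is diffeomorphic to $\mathfrak z$. Hence $\Gamma=0$. ∎

## 7. Proof of Theorem D

Suppose that $F$ exists. Let $\mathfrak g$ be the oscillator algebra, with basis $r,p,q,c$, where $c$ is central and
$$[r,p]=q,\qquad[r,q]=-p,\qquad[p,q]=c.$$
The element $z=\exp(2\pi r)$ is central in $G=\mathsf G(\mathfrak g)$.

For a $\mathfrak g$-module $V$, the inclusion and projection of $\mathfrak g$ make $G$ a retract of $F(\mathfrak g\ltimes_hV)$. Let $E(V)$ be the kernel of the derivative of the retraction at $z$. Then $E$ is a functor from $\mathfrak g$-modules to vector spaces, and $\dim E(V)=\dim V$. It has the following properties.

- *$E$ is additive.* We have $E(0)=0$, so $E$ preserves zero maps. Hence $E(V\oplus V')\to E(V)\oplus E(V')$ is onto, and is bijective by dimension. A functor between additive categories that preserves finite products is additive.
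- *$E$ is exact.* By hypothesis it preserves injections and surjections, and it preserves dimensions.
- *$G$ acts linearly on $E(V)$, naturally in $V$.* The action is induced by the automorphisms $(\operatorname{Ad}g,g)$ of $\mathfrak g\ltimes_hV$, which fix $z$.
- *If $V$ is trivial, then $E(V)=V$ with the trivial action.* In this case $F(\mathfrak g\times V)=G\times V$.

Define a module $U$ with basis $\bar r,\bar p,\bar q,b$ by
$$r\bar p=\bar q,\quad r\bar q=-\bar p,\quad p\bar r=-\bar q,\quad q\bar r=\bar p,\quad p\bar p=q\bar q=b,\quad c\bar r=2b,$$
with all other products of basis elements zero. The quotient $V=U/\mathbb Rb$ is the module $\mathfrak g/\mathbb Rc$. Write $y\mapsto\bar y$ for the projection $\mathfrak g\to V$. The coefficient of $\bar r$ defines a module map $\chi:V\to\mathbb R$.

The maps $s_\lambda(y)=y+\lambda\bar y$ are $G$-equivariant homomorphisms $\mathfrak g\to\mathfrak g\ltimes_hV$. So the curve $\lambda\mapsto F(s_\lambda)z$ lies over $z$ and is fixed pointwise by $G$. It is smooth, being the image of the line $2\pi(r+\lambda\bar r)$ in the group of the abelian subalgebra $\langle r,\bar r\rangle$. Its derivative at $0$ is a $G$-invariant vector $\sigma\in E(V)$ with $E(\chi)\sigma=2\pi$.

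Lift $\sigma$ to $w\in E(U)$. By exactness, $g\mapsto gw-w$ takes values in the trivial module $E(\mathbb Rb)$, so it is a group homomorphism. It therefore vanishes on $\exp c$, which is the commutator of $\exp p$ and $\exp q$.

On the other hand, $\exp c$ acts trivially on $\mathfrak g$ and acts on $U$ as $1+N$, where $N$ is the composite
$$U\to V\xrightarrow{\ \chi\ }\mathbb R\xrightarrow{\ 1\mapsto2b\ }U.$$
By additivity, $(\exp c)w-w=E(N)w$. This is nonzero, since $E(\chi)\sigma\ne0$ and $E$ preserves injections. This is a contradiction. ∎
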